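# Correlation of internal representations in tree networks beyond replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The internal representations of a tree network storing random Gaussian patterns are studied without an ansatz for the overlaps. For any monotone set of legal representations we prove that their frequencies decrease away from the decision boundary. Each frequency exceeds the a-priori value $2^{-K}$ by an amount that stays positive at saturation. The replica-symmetric correlations of the committee machine are therefore incorrect for every odd number $K\ge3$ of hidden units. For $K\to\infty$ they are incorrect at leading order.

&nbsp;

A multilayer network can usually produce a required output through many different activity patterns of its hidden units. The frequencies of these internal representations show how the storage task is shared between the subperceptrons, and they determine the correlations between the hidden units. The correlations are of most interest near saturation, where replica symmetry (RS) cannot be trusted.

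Early work took all legal internal representations (LIR), those giving the correct output, to be equiprobable [1,2]. Engel [3] made an RS calculation and found a simple rule at saturation: each LIR keeps its a-priori weight $2^{-K}$, and the weight of the illegal representations moves to the nearest decision boundary. He expected replica symmetry breaking (RSB) to change little. Malzahn and Engel [4] evaluated one step of RSB for $K=3$. For the committee machine the probability of $(+,+,+)$ rose from $0.125$ to $0.1417$ and the first correlation rose by 2.7%, which supported this expectation. Full-RSB equations for tree networks have been derived with replicas [5,6], and the free energy of a single spherical perceptron with bounded potential is now known rigorously [7]. We know of no rigorous result on the committee correlations.

In this letter we prove that the rule of [3] fails for every committee machine with $K\ge3$. The two lowest correlations lie between their RS and equiprobable values. Near saturation they differ from the RS values by at least a fixed fraction of this interval, uniformly in $K$. We assume neither a form of the overlaps nor the equivalence of the hidden units.

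The network has $K$ hidden units with disjoint receptive fields of size $N_1=N/K$. The couplings $J=(J_1,\dots,J_K)$ are unit vectors in $\mathbb R^{N_1}$, and the $p$ patterns $\xi^\mu_k$ have independent standard Gaussian entries, as in [4]. Pattern $\mu$ produces the fields $h_k^\mu=\xi^\mu_k\cdot J_k$ and the representation $\tau^\mu=\operatorname{sgn}h^\mu$. It is stored if $\tau^\mu$ belongs to the set $L$ of LIR.

We take $L$ to be a nonempty proper subset of $\{\pm1\}^K$ that is monotone: $\tau\in L$ and $\tau'\ge\tau$ imply $\tau'\in L$. We also write $L$ for the corresponding union of orthants. Odd monotone decoders with random outputs are included, since the outputs can be absorbed into the patterns. Throughout, $N\to\infty$ at fixed $K$, with $p/N\to\alpha>0$ and $a=\alpha K$.

Let $Z$ be the normalized volume of the solutions and $\langle\cdot\rangle$ the uniform average over them. In the spirit of Gardner [8], $\alpha_c$ is the supremum of the loads at which, for some $A$, $Z\ge e^{-AN}$ with probability tending to one. It is finite by the counting bound of [9]. Let $\hat P_J(\tau)$ be the fraction of patterns with representation $\tau$, and let $P$ be any limit point of $\mathbb E\langle\hat P_J\rangle$. The correlations are

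$$c_n=\sum_\tau P(\tau)\,\tau_1\cdots\tau_n .\tag{1}$$

Three restrictions on the fields hold however the couplings are chosen. Let $\gamma$ be the standard Gaussian measure. Let $\nu$ be a limit of the averaged empirical law of $h^1_k,\dots,h^p_k$, where $J$ may depend on the patterns. Then

$$a\,\nu(-\ell,\ell)\le1+\omega(\ell),\qquad \nu(0,\ell)\le\gamma(0,\ell)+C\sqrt{\frac{\ell\ln(1/\ell)}a},\qquad \int y\,d\nu\le\frac1{\sqrt a}.\tag{2}$$

In the first inequality, $\omega(\ell)\to0$ as $\ell\to0$, uniformly for bounded $a$. Indeed, suppose $(1+\iota)N_1$ fields are smaller than $\ell$ in modulus. The operator norm bound for the pattern matrix gives a point of an $\ell$-net of the sphere at which their squares sum to $O(\ell^2N_1)$. This has probability at most $2^p(3/\ell)^{N_1}(C\ell)^{(1+\iota)N_1}$, which tends to zero for small $\ell$.

The second holds with an absolute constant for $\ell<1/2$ and $a\ge a_0(\ell)$. It is the bound $C\sqrt{\ell V\ln(1/\ell)/p}$ on the expected uniform deviation over sets of probability at most $\ell$ and VC dimension $V$ [10], applied to slabs. The third follows from $\mathbb E|p^{-1}\sum_\mu\xi_k^\mu|\le\sqrt{N_1/p}$.

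We next describe the formula that replaces eq. (4) of [3]. A *cascade* $\mathcal C$ consists of:

- nodes $0<s_0<\dots<s_m<1$;
- a right-continuous step function $x(s)$ that rises from $0$ to $1$ by jumps $\Delta x_i>0$ at the nodes;
- nondecreasing continuous functions $q_k(s)$, affine between consecutive points of $\{0,s_0,\dots,s_m,1\}$, with $q_k(0)=0$ and $q_k(s_m)<q_k(1)=1$;
- a potential $u=-\beta\,1_{L^c}$ with $0<\beta<\infty$.

Put $v_k=1-q_k$ and $\lambda_k(s)=\int_s^1x\,dq_k$. Let $W$ be the Gaussian martingale with independent coordinates of variance $q_k(s)$. Set $\Phi(1,\cdot)=u$. On an interval $[s,t)$ where $x$ is constant, set

$$\Phi(s,h)=x^{-1}\ln\mathbb E\exp x\Phi\big(t,h+W(t)-W(s)\big),$$

with the plain mean when $x=0$. Let $X$ have the law of $W$ reweighted by

$$\exp\Big(u(W(1))-\sum_i\Delta x_i\,\Phi(s_i,W(s_i))\Big),\tag{3}$$

and let $P_{\mathcal C}$ be the law of $\operatorname{sgn}X(1)$. For one node, equal $q_k$ and $\beta\to\infty$, this is the RS expression of [3].

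Write $M_k(s)=\partial_k\Phi(s,X(s))$. We call the cascade *$\epsilon$-consistent* if:

- **(C1)** $|a\,\mathbb E[M_k(s_i)X_k(1)]-q_k(s_i)|\le\epsilon$ for all $k$ and $i$;
- **(C2)** $\mathbb P(X(1)\notin L)\le\epsilon$;
- **(C3)** the distribution function and the mean of each $X_k(1)$ are within $\epsilon$ of those of a law obeying (2).

Condition (C1) is the saddle-point equation. Our general results are the following.

**Theorem 1.** *Let $\alpha<\alpha_c$ and $\epsilon>0$. There is $c>0$ such that, with probability tending to one, all but a fraction $e^{-cN}$ of the solutions have $\hat P_J$ within $\epsilon$ of the convex hull of the laws $P_{\mathcal C}$ of the $\epsilon$-consistent cascades.*

**Theorem 2.** *There is $\delta>0$, depending only on $L$, such that for every $\alpha<\alpha_c$*

$$P(\tau)\ge P(\tau')\ge2^{-K}+\delta\qquad\text{whenever }\tau\in L,\ \tau\le\tau'.\tag{4}$$

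*Up to an arbitrarily small error, $\hat P_J$ satisfies (4) for all but an exponentially small fraction of the solutions, with probability tending to one.*

We begin with properties of cascades. By Girsanov's theorem we may realize $X=W+D$ with $dD_k=xM_k\,dq_k$, which is the diffusion of [11]. Let $\mathcal F_s$ be its filtration and $\Gamma_{kl}=\partial_k\partial_l\Phi$. Parisi's equation and Itô's formula give, for $s<1$,

$$dM_k=\sum_l\Gamma_{kl}\,dW_l,\qquad d\Gamma_{kj}=-x\sum_l\Gamma_{kl}\Gamma_{jl}\,dq_l+\text{martingale}.\tag{5}$$

Since $u$ is nondecreasing, so is $\Phi$. Hence $D$ is nondecreasing in time and $X\ge W$. With $f_k=\lambda_k\partial_k\Phi$, the martingale property of $M_k$ gives

$$\mathbb E[X_k(1)\mid X(s)=h]=h_k+f_k(s,h),\qquad \mathbb ED_k(s)=M_k(0)\,[\lambda_k(0)-\lambda_k(s)].\tag{6}$$

**Lemma 1.** *(a) Given $X(s)=h$, the vector $X(1)$ has a density $e^u\varrho$ with respect to the Gaussian law of mean $h$ and variances $v_k(s)$, with $\varrho$ nonincreasing in every coordinate. In particular, given also its sign, $X_k(1)$ is stochastically smaller than the Gaussian conditioned on that sign.*

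*(b) We have $0\le f_k\le(h_k)_-+\sqrt{v_k}$, and $h_k+f_k$ is nondecreasing in $h_k$. Every moment of $X_k(s)$ and $D_k(1)$ is bounded uniformly over cascades.*

*(c) If (C1) holds with $\epsilon\le1$, then at every node*

$$a\,\mathbb Ef_k^2\ge(1-\epsilon)\,q_k\frac{\lambda_k^2}{\lambda_k(0)^2}-\epsilon,\qquad \big|a\,\mathbb E[f_k(X_k+f_k)]\big|\le2v_k,\tag{7}$$

*and at the last node*

$$a\,\mathbb E\Big[1-\frac{\operatorname{Var}(X_k(1)\mid\mathcal F_{s_m})}{v_k(s_m)}\Big]\ge q_k(s_m)-2\epsilon .\tag{8}$$

*Proof.* (a) The path $W$ on $[s,1]$ is a nondecreasing function of its endpoint plus an independent bridge. The values of $\Phi$ enter (3) with a negative sign, so their averaged contribution $\varrho$ is nonincreasing.

(b) By (a), $\mathbb E[X_k(1)_+\mid X(s)=h]\le(h_k)_++\sqrt{v_k}$, which bounds $f_k$. Also $X_k(1)_+$ is dominated by a half-normal variable. Together with $X\ge W$ this bounds the moments.

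Put $\Xi=1+\lambda_k\Gamma_{kk}$. For $s\ge s_m$ it equals $\operatorname{Var}(X_k(1)\mid\mathcal F_s)/v_k\ge0$. By (5) its drift is at most $-x\Gamma_{kk}\Xi\,dq_k$. Thus $\Xi\exp\int x\Gamma_{kk}dq_k$ is a supermartingale, and $\Xi\ge0$ at every starting point.

(c) We drop the index $k$ and define

$$B=q-a\,\mathbb E[XM],\qquad Y=1-a\,\mathbb E[\Gamma+xM^2],\qquad Q=\lambda Y+xB .$$

Itô's formula gives $dB=Y\,dq$. By (5), $Y$ is constant between nodes, and therefore so is $Q$. By (6) and (C1), at a node $B=a\lambda\,\mathbb EM^2-e_i$ with $|e_i|\le\epsilon$. So $Q$ jumps there by $-e_i\Delta x_i$.

Let $\phi_v$ be the centred Gaussian density of variance $v$. On the last interval $|XM|\le e^\beta|X|\phi_v(X)$, and $X$ has a bounded density near $s=1$. Hence $\mathbb E[XM]\to0$ and $Q\to1$ as $s\to1$. It follows that $|Q-1|\le\epsilon$ everywhere.

Now $d(B/\lambda)=Q\,dq/\lambda^2$ and $B(0)=0$, which gives the first part of (7). The second part is (C1) multiplied by $\lambda\le v$. At $s_m$ we have $Q=v-av\,\mathbb E\Gamma-e_m$, which gives (8). ∎

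To handle hard constraints we need the cost of one additional pattern. The next lemma is a version for $K$ units of an estimate of Talagrand [12]. Below, $H(y)=\gamma(y,\infty)$.

**Lemma 2.** *Let $G$ be a probability measure on the couplings with density at most $e^{AN}$. Let $w$ be the $G$-probability that an independent pattern is stored. For large $N$,*

$$\mathbb P(w\le e^{-t})\le Ce^{-ct}\qquad(0\le t\le N_1/4).$$

*The constants depend on $A$ and $K$. For the majority rule they depend only on $A$.*

*Proof.* Let $g_k$ be the marginal densities of $G$. Call unit $k$ good at $J$ if $g_k(J_k)\le e^{A'N_1}$. For general $L$ take $A'=AK$, so that all units are good.

For the majority rule take $A'=10(A+2)$. Outside a set of $G$-measure $(K+1)e^{-N_1}$ we have $\prod_kg_k\le e^{(A+1)N}$ and all $g_k\ge e^{-N_1}$. There at least $0.9K$ units are good.

Choose $\rho=\rho(A')>0$ so that a cap $\{J_k\cdot J_k'>1-\rho\}$ has volume at most $e^{-(A'+1)N_1}$. Draw $2\le r\le e^{N_1/4}$ independent points from $G$. Except with probability $1/r$, each point has the stated number of good units, and in those units its overlaps with all other points are at most $1-\rho$.

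The indicator that all $r$ points fail on the new pattern is a product of nonincreasing functions of their fields. By Slepian's interpolation its mean increases with the overlaps. We may therefore replace the field of point $i$ by $\sqrt{1-\rho}\,z_k+\sqrt\rho\,z_k^i$ in a good unit and by $z_k$ in any other, with all $z$'s independent standard Gaussians. Given $(z_k)$, the points then succeed independently, with probabilities $\pi_i$.

Raise the good fields of point $i$ by $\kappa/\sqrt K$. Its unconditional failure probability becomes at most $Ce^{-c\kappa^2}$. For general $L$ this is a union bound. For the majority rule it follows from Hoeffding's inequality when $\kappa\le3\sqrt K$, and from the bound $2^KH(\kappa/\sqrt K)^{0.4K}$ otherwise.

The new conditional success probability $\pi_i'$ satisfies $\pi_i'^2\le\pi_ie^{\kappa^2/\rho}$, by shifting the $z^i_k$ and applying Cauchy–Schwarz. Hence $\mathbb P(\pi_i<r^{-1/2})\le Cr^{-c}$. By Markov's inequality, half of the $\pi_i$ are at least $r^{-1/2}$ except with probability $2Cr^{-c}$. We conclude that

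$$\tfrac14\mathbb P(w\le1/r)\le\mathbb E(1-w)^r\le C'r^{-c}.\qquad∎$$

Write $\operatorname{Ln}Z=\max(\ln Z,-AN)$, and allow each pattern any weight function between $e^{-1}1_L$ and $1$. Adding a pattern does not change $\operatorname{Ln}Z$ if $Z<e^{-AN}$. Otherwise it changes it by at most $\min(AN,1+\ln(1/w))$, which has a bounded second moment by Lemma 2. This has three consequences.

1. By the Efron–Stein inequality, $\operatorname{Var}\operatorname{Ln}Z=O(N)$.
2. Suppose each weight function is replaced by another at $L^1(\gamma^{\otimes K})$-distance at most $\zeta$. Exchanging them one at a time, and separating the cases $w\ge e^{-t}$ and $w<e^{-t}$, changes $\mathbb E\operatorname{Ln}Z$ by at most $p\,[e^{t+1}\zeta+Ce^{-ct/2}+o(1)]$ for every fixed $t$.
3. With $A=1$ we get $\mathbb E\operatorname{Ln}Z\ge-Cp$, so $\alpha_c\ge1/C$. For the committee machine there is thus an absolute constant $\alpha_1\in(0,1)$ with $\alpha_c(K)>\alpha_1$ for all $K$.

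*Proof of Theorem 1.* Let $g:\{\pm1\}^K\to[-1,0]$. Suppose that, for every $c>0$, the fraction of solutions with $\sum_\tau\hat P_Jg\ge\kappa$ exceeds $e^{-cN}$ with a probability that does not tend to zero. For each $\iota>0$ we construct an $\epsilon$-consistent cascade with $\sum_\tau P_{\mathcal C}\,g\ge\kappa-\iota$. Separation by finitely many hyperplanes then proves the theorem.

Give each pattern the weight $1_Le^{\theta g}$, with $\theta$ small. We also use a smooth weight $e^{\tilde u}$. Let $\chi_+$ rise smoothly from $0$ at $-\eta$ to $1$ at $0$, put $\chi_-=1-\chi_+$, and define

$$\tilde\psi(y)=\sum_\tau\psi(\tau)\prod_k\chi_{\tau_k}(y_k),\qquad \tilde u=-\beta\,\widetilde{1_{L^c}}+\theta\tilde g .$$

Both weights lie between $e^{-1}1_L$ and $1$, and their distance is at most $e^{-\beta}+K\eta$. Since $\alpha<\alpha_c$, there is an $A$, independent of $\theta,\beta,\eta$, such that all these partition functions exceed $e^{-AN}$ with probability tending to one. The parameters will be chosen in the order $\theta,\beta,\eta$.

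Take $c=\iota\theta\alpha/10$. By the hypothesis and consequence 1, switching on $\theta$ changes $\mathbb E\operatorname{Ln}Z$ by at least $\theta p\kappa-2cN$ along a subsequence. By consequence 2, the same holds with $4cN$ for the smooth model if $\beta$ is large and $\eta$ small. In that model the truncation changes the mean only by $o(N)$.

Add Panchenko's perturbation $N^{1/3}V(J)$ to the exponent. Here $V$ is an independent centred Gaussian field depending on random parameters. Its covariance is a power series in the overlaps $R_k=J^1_k\cdot J^2_k$, with bounded value and gradient. It changes $\mathbb E\ln Z$ by $o(N)$. We use the following known facts.

- When $\ln Z$ fluctuates by $O(\sqrt N)$, the errors in the multi-species Ghirlanda–Guerra identities tend to zero on average over the parameters [13, Thm 2; 14].
- In a limiting array obeying these identities, each $R_k$ is a nondecreasing Lipschitz function of $\bar R=K^{-1}\sum_kR_k$, with values in $[0,1]$ [13, Thm 4]. The array is the limit of arrays of finite Ruelle cascades whose laws of $\bar R$ converge to its own [15].
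- Reweight a finite cascade by a bounded potential of fresh Gaussian fields. Two replicas then branch at $s_i$ with probability $\Delta x_i$. Their fields are the endpoints of two copies of $X$ that agree up to $s_i$ and are conditionally independent afterwards [15,7].

By the mean value theorem, some tilt in $[0,\theta]$ has $\mathbb E\langle\tilde g(h^p)\rangle\ge\kappa-\iota/2-o(1)$ on average over the parameters. Since $\tilde g$ is bounded, we can fix the parameters so that this quantity is at least $\kappa-2\iota/3$, and so that the identities hold asymptotically for the first $p-1$ patterns. Pass to a subsequence along which the tilt and the overlap array converge.

All limiting overlaps are at most $1-v_*$, where $v_*>0$ depends only on $A$ and $K$. This is because a sufficiently small cap has volume below $e^{-(2A+1)N}$. By Markov's and Jensen's inequalities, the perturbation changes the resulting estimate only by a factor $e^{o(N)}$.

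As in [7], we integrate by parts on the sphere. Apply the divergence theorem in $J_k^1$ to the tangent field $\varphi(R)(J_k^2-R_kJ_k^1)$, with $\varphi$ smooth. Its divergence is $-N_1R_k\varphi+O(1)$. Gaussian integration by parts bounds the contribution of the perturbation by $O(N^{2/3})$. With $h^{(1)},h^{(2)}$ the fields of pattern $p$ in the two replicas, we obtain

$$\mathbb E\Big\langle\varphi(R)\Big[R_k-a\,\partial_k\tilde u(h^{(1)})\big(h^{(2)}_k-R_kh^{(1)}_k\big)\Big]\Big\rangle\to0.\tag{9}$$

Averages involving pattern $p$ are ratios of averages in the system without it, with denominators bounded below. Polynomial approximation of the denominators shows that they are continuous in the law of the overlap array. We may thus evaluate them on finite cascades with potential $\tilde u$. We place the nodes in the support of the law of $\bar R$. Then (9) becomes

$$\sum_i\Delta x_i\,\varphi(q(s_i))\,\Big[a\,\mathbb E[M_k(s_i)X_k(1)]-q_k(s_i)(1+ab_k)\Big]\to0,\qquad b_k=\mathbb E[X_k(1)\,\partial_k\tilde u(X(1))].$$

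By (5), the first two derivatives of $\Phi$ are bounded in terms of $\tilde u$ alone. The bracket is therefore equicontinuous in $q(s_i)$. Taking $\varphi$ to be a bump at a point of the support, we see that the bracket tends to zero uniformly over the nodes. Also $|b_k|\le C_\beta\eta$.

The limiting law of $h^p_k$ obeys (2), by exchangeability of the patterns. Its density is bounded by a multiple of the Gaussian one, so distribution functions converge uniformly and means converge.

It remains to replace $\tilde u$ by $u$. For any bounded potential,

$$M_k(s_i)=\mathbb E\Big[\frac{X_k(1)-X_k(s_m)}{v_k(s_m)}\,\Big|\,\mathcal F_{s_i}\Big].$$

So all the quantities concerned are expectations of fixed functionals of one path or of two branching paths. The recursion for $\Phi$ does not increase sup-norm distances, and $v_k(s_m)\ge v_*$. Removing the smoothing therefore changes the bounded path densities by $O(\eta)$ in $L^1$, at fixed $\beta$ and $v_*$. Removing the tilt multiplies them by a factor between $e^{-2\theta}$ and $e^{2\theta}$. By Lemma 1(b) this causes errors $O(\theta/v_*)$, uniformly in $\beta$. Finally,

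$$\mathbb P(X(1)\notin L\mid\mathcal F_{s_m})\le e^{-\beta}\Big/\prod_kH\big(|X_k(s_m)|/\sqrt{v_*}\big),$$

which gives (C2) for large $\beta$. Choosing $\theta$ small, then $\beta$ large, then $\eta$ small gives the required cascade. ∎

*Proof of Theorem 2.* Lemma 1(a) with $s=0$, and reflection of coordinates, give $P_{\mathcal C}(\tau)\ge P_{\mathcal C}(\tau')$ for legal $\tau\le\tau'$. By Theorem 1 it is therefore enough to bound

$$\Delta=P_{\mathcal C}(+,\dots,+)-2^{-K}=\mathbb P\big(X(1)>0,\ W(1)\not>0\big)$$

away from zero, over $\epsilon$-consistent cascades with small $\epsilon$ and $a\le K\alpha_c$.

Suppose that $\epsilon\to0$ and $\Delta\to0$ along a sequence. We pass to subsequences freely. The idea is that one unit must then behave as in the RS saturation limit, and so needs more vanishing fields than it has couplings. This is related to Bouten's instability [16] and to isostaticity [5].

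*Step 1.* Call unit $k$ active if $\mathbb ED_k(1)$ has a positive limit. Some unit is active, by (C2) and $\mathbb P(W(1)\in L)<1$.

Moreover, every unit with $v=v_k(s_m)\to0$ is active. To see this, condition on $\mathcal F_{s_m}$ and on all final signs. Then $X_k(1)$ is a truncated Gaussian. For each $\iota>0$, either its variance is at least $(1-\iota)v$, or half of its mass lies within $C_\iota\sqrt v$ of zero. So (8) gives

$$1-o(1)\le a\big[\iota+2\,\mathbb P(|X_k(1)|\le C_\iota\sqrt v)\big].$$

This is impossible for small $\iota$ if $X_k(1)$ converges to a Gaussian.

*Step 2.* If all $v_l(s)$ stay bounded below along a sequence of times $s$, then $\mathbb ED_k(s)\to0$ for every $k$. Indeed, consider the event

$$\{W_l(1)>0\text{ for }l\ne k,\quad -D_k(s)<W_k(1)<0\}.$$

It is counted in $\Delta$. When $W(s)$ lies in a fixed compact set, its conditional probability is at least a constant times $\min(D_k(s),1)$. The moment bounds finish the argument.

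*Step 3.* Fix $\iota\in(0,1)$. Let $s'$ be the first node with $\min_lv_l\le\iota$, or $s'=1$ if there is none. Let $s^-$ be the preceding node, or $0$. At the midpoint of $[s^-,s']$ all $v_l\ge\iota/2$, and $\mathbb ED_l$ is affine on this interval. Step 2 gives $\mathbb ED_l(s')\to0$ for all $l$. By Step 1, $s'$ is then a node. By (6), $\lambda_l(s')/\lambda_l(0)\to1$ for active $l$.

For $s<s'$ we have $\iota\,x(s)\le\lambda_l(0)$. For inactive $l$, $\lambda_l(s)\ge v_l(s_m)$ is bounded below by Step 1. So $x/\lambda_l\le C/\iota$ before $s'$ for every $l$. By Lemma 1(b), the relative entropy of $X$ with respect to $W$ up to time $s'$ is

$$\frac12\sum_l\mathbb E\int_0^{s'}\frac{x}{\lambda_l}f_l\,dD_l\le\frac C\iota\sum_l\mathbb E\Big[D_l(s')\sup_s(|W_l(s)|+1)\Big]\to0 .$$

Now let $\iota\to0$ slowly enough to preserve these limits. The law of $X(s')$ is then close in total variation to a product Gaussian law. The set $I=\{l:v_l(s')\to0\}$ is nonempty and consists of active units. Choose $k\in I$ with the smallest $\lambda_k(s')$.

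*Step 4.* Write $X(s')=(y,z)$, with $y$ the $k$-th coordinate. Put $f=f_k(s',y,z)$, $v=v_k(s')$ and $\bar y=y+f$. By Step 3 and the moment bounds we may take $(y,z)$ to have independent Gaussian coordinates, standard for the units in $I$. The first part of (7) gives

$$\liminf a\,\mathbb Ef^2\ge1.\tag{10}$$

In particular $a$ stays bounded below, and the second part of (7) gives $\mathbb E[f\bar y]\to0$. Lemma 1(b) gives $\mathbb E[f\bar y_+]\to0$, so also $\mathbb E[f\bar y_-]\to0$.

Choose $\zeta\to0$ with $\mathbb E[f\bar y_-]/\zeta\to0$, and put $b(z)=-\inf\{y\le0:\bar y\ge-\zeta\}\in[0,\infty]$. Since $\bar y$ is nondecreasing in $y$, we have $-\zeta\le\bar y\le\sqrt v$ on $\{-b<y<0\}$, and $\mathbb E[f;\,y<-b]\to0$. Hence

$$f-|y|\,1\{-b<y<0\}\to0\quad\text{in }L^2 .$$

On $\{-b<y<0\}$, Lemma 1(a) gives $\mathbb E[\,|X_k(1)|\mid\mathcal F_{s'}]\le2\sqrt v+\zeta$. The first restriction in (2) therefore implies $\limsup a\,\mathbb P(-b<y<0)\le1$. On the other hand,

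$$\mathbb E[y^2;-b<y<0]=\mathbb P(-b<y<0)-\mathbb E[b\,\phi_1(b)].$$

Comparison with (10) forces $\mathbb E[b\,\phi_1(b)]\to0$. With $T=\{z:b(z)>1\}$ we obtain

$$f-y_-1_T(z)\to0\quad\text{in }L^2,\qquad\liminf\mathbb P(T)>0.\tag{11}$$

*Step 5.* Take a smooth $\psi$ supported in $(-2,-1)$ with $\int|y|\psi\,dy=1$, and put $\bar f(z)=\int\psi f\,dy$. By (11), $\bar f-1_T\to0$ in $L^2$. For $l\in I\setminus\{k\}$ we have $\partial_lf_k=(\lambda_k/\lambda_l)\,\partial_kf_l$ and $\lambda_k\le\lambda_l$. Integration by parts in $y$ and Lemma 1(b) give $|\partial_l\bar f|\le C(|z_l|+1)$.

Compose $\bar f$ with a smooth step from $0$ to $1$ that is constant outside $[1/3,2/3]$. The gradient of the result in the coordinates of $I\setminus\{k\}$ tends to zero in $L^2$. By the Gaussian Poincaré inequality, $T$ is asymptotically independent of these coordinates. So, for a large constant $C$, the event

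$$\Omega=\{z\in T,\ \ y<-1,\ \ z_l>0\text{ for }l\in I\setminus\{k\},\ \ |z|\le C\}$$

has probability bounded below.

On $\Omega$, (11) gives $\bar y\to0$ in probability. Since $\bar y\le\sqrt v-\frac12\mathbb P(X_k(1)\le-\frac12\mid\mathcal F_{s'})$, the last conditional probability tends to zero. By Lemma 1(a), so does that of $-\frac12<X_k(1)<0$. Thus $X_k(1)>0$ with conditional probability tending to one. The same is true of $W_k(1)<0$, because $W_k(s')\le y<-1$.

For $l\ne k$ we have $X_l(1)\ge z_l+W_l(1)-W_l(s')$, with independent increments. Units in $I$ have $z_l>0$, and the others have variance bounded below. So all these fields are positive with conditional probability bounded below. This contradicts $\Delta\to0$. ∎

As the main example we take the committee machine. Here $K\ge3$ is odd and $L=\{S\ge1\}$, with $S=\sum_k\tau_k$. The RS values of [3] and the values for equiprobable LIR are

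$$c_1^{\rm RS}=2^{-K}\binom{K-1}{\frac{K-1}2}+\frac1{2K},\quad c_2^{\rm RS}=-\frac1{2K},\qquad c_1^{\rm eq}=2^{1-K}\binom{K-1}{\frac{K-1}2},\quad c_2^{\rm eq}=0 .$$

**Theorem 3.** *There is an absolute constant $\vartheta>0$ such that, for every odd $K\ge3$ and every load $\alpha_1\le\alpha<\alpha_c(K)$,*

$$(1-\vartheta)\,c_n^{\rm RS}+\vartheta\,c_n^{\rm eq}\le c_n\le c_n^{\rm eq}\qquad(n=1,2).\tag{12}$$

*Proof.* By symmetry, $P(\tau)$ depends only on $S$. By (4), $P=2^{-K}1_L+\frac12P'$, where $P'$ is a probability on $L$ whose weights are nonincreasing in $S$ and at least $2\delta$. The RS law has $P'$ concentrated on $S=1$, and the equiprobable law has $P'$ uniform. Moreover,

$$c_1-c_1^{\rm RS}=\frac{\mathbb E_{P'}S-1}{2K},\qquad c_2-c_2^{\rm RS}=\frac{\mathbb E_{P'}S^2-1}{2K(K-1)} .$$

This gives (12) with $\vartheta=2^K\delta$ for each fixed $K$. For uniform $P'$ we have $\mathbb ES^2=K$ and $\mathbb ES\le\sqrt K$. By Jensen's inequality it therefore remains to prove $\mathbb E_{P'}S\ge c\sqrt K$ for large $K$.

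Consider $K^{-3}$-consistent cascades with $a\ge\alpha_1K$. Write $S_X$ and $S_W$ for the sums of the signs of $X(1)$ and $W(1)$, and put $\Theta=[S_X-(S_W)_+]_+$. By (C2) the bracket is negative with probability at most $K^{-3}$. Since $\mathbb E_PS=\mathbb E(S_W)_++\frac12\mathbb E_{P'}S$, Theorem 1 shows that it is enough to exclude $\mathbb E\Theta=o(\sqrt K)$ along a sequence $K\to\infty$. Assume this behaviour.

Itô's formula gives the probability that the drift up to time $s$ carries field $k$ across a level $r$:

$$\pi_k(r,s)=\mathbb P\big(W_k(1)\le r<W_k(1)+D_k(s)\big)=\mathbb E\int_0^s\phi_{v_k}(X_k-r)\,dD_k.\tag{13}$$

We have $\sum_k\pi_k(0,1)=\frac12\mathbb ES_X\ge\kappa_0\sqrt K$, with $\kappa_0>0$ absolute. By the last two restrictions in (2), there is a fixed $\ell>0$ such that

$$\sum_k\pi_k(\ell,1)\ge\tfrac12\kappa_0\sqrt K,\qquad \mathbb ED_k(1)\le2(\alpha_1K)^{-1/2}.\tag{14}$$

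We show that the crossings of level $\ell$ happen early. Weighting the law of $X$ by $M_k$ replaces the factor $e^u$ in (3) by $\partial_ke^u$. This is a nonnegative function of the other signs times a delta function at $W_k(1)=0$. Under this weighting $X_k$ is a Brownian bridge tilted by a nonincreasing functional. As in Lemma 1(a),

$$\mathbb E[M_k(s);\,X_k(s)>\ell/2]\le M_k(0)\,H\big(\ell/(2\sqrt{v_k(s)})\big).$$

Given $\iota>0$, there is hence $v_0\in(0,1)$ such that $\mathbb E[M_k\phi_{v_k}(X_k-\ell)]\le\iota M_k(0)$ whenever $v_k\le v_0$. For $v_0\le v\le1$ we have $\phi_v(y-\ell)\le\iota+C\phi_v(y)$ for all $y$. Let $t_k$ be the first time at which $v_k=v_0$. Then (13) gives

$$\pi_k(\ell,1)\le\iota\,\mathbb ED_k(1)+C\pi_k(0,t_k).$$

For small $\iota$, (14) yields $\sum_k\pi_k(0,t_k)\ge2\kappa_1\sqrt K$ with $\kappa_1>0$. Each term is $O(K^{-1/2})$, by (13) and (14). Let $s$ be the $\lceil\kappa_2K\rceil$-th largest of the $t_k$, with $\kappa_2>0$ small. Then

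$$\sum_k\pi_k(0,s)\ge\kappa_1\sqrt K,\tag{15}$$

and at least $\kappa_2K$ units have $v_k(s)\ge v_0$.

Given $\mathcal F_s$, the signs of $W(1)$ are independent. Their sum has conditional mean $O(\sqrt K)$ in probability. By the law of large numbers its conditional variance is of order $K$, with probability tending to one. The Berry–Esseen theorem therefore gives, for every $\zeta>0$, a constant $\kappa_3>0$ and an event $\Omega\in\mathcal F_s$ of probability at least $1-\zeta$ on which $\mathbb P(S_W\ge3\mid\mathcal F_s)\ge\kappa_3$.

Let $\Pi$ be the sum over $k$ of the conditional probabilities of $W_k(1)\le0<W_k(1)+D_k(s)$. Each such event contributes $2$ to $S_X-S_W$. If the other signs sum to at least $2$, it contributes $2$ to $\Theta$. Conditional independence, and the inequality $S_X-S_W\le\Theta+(S_W)_-$, give

$$2\kappa_3\,\mathbb E[\Pi;\Omega]\le\mathbb E\Theta,\qquad 2\,\mathbb E[\Pi;\Omega^c]\le\mathbb E\Theta+\sqrt{\zeta K}.$$

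As $\zeta$ is arbitrary, $\mathbb E\Pi=o(\sqrt K)$. This contradicts (15). ∎

For $K=3$ all correlations are affine in $P(+,+,+)$, and (4) gives

$$\tfrac5{12}<c_1\le\tfrac12,\qquad-\tfrac16<c_2\le0,\qquad-\tfrac34<c_3\le-\tfrac12 .$$

The lower bounds are the RS values, and they remain strict as $\alpha\to\alpha_c$. The one-step results of [4] lie inside these intervals.

For $K\to\infty$ near saturation, (12) becomes

$$1+\vartheta-o(1)\le\sqrt{2\pi K}\,c_1\le2+o(1),\qquad-(1-\vartheta)\le2Kc_2\le0 .$$

The RS values of these two quantities are $1$ and $-1$. So the scaling of $c_1$ found in [3] is right, but the amplitudes of $c_1$ and $c_2$ are not. Since $\mathbb E_{P'}S\ge c\sqrt K$ and $\mathbb E_{P'}S^2\le K$, a finite fraction of the displaced weight lies at a distance of order $\sqrt K$ from the decision boundary. The RS rule puts all of it on the boundary.

Finally, we note the limits of these results. The constants $\delta$ and $\vartheta$ have not been evaluated, and the exact correlations at saturation remain to be computed. The proofs use Gaussian inputs and the definition of capacity by finite entropy. The parity machine needs no such analysis, since its averaged correlations are fixed by symmetry [4]. The AND machine with unbiased outputs has two different sets of LIR and is not covered.

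**References**

[1] M. Griniasty and T. Grossman, Phys. Rev. A **45**, 8924 (1992).

[2] A. Priel, M. Blatt, T. Grossman, E. Domany and I. Kanter, Phys. Rev. E **50**, 577 (1994).

[3] A. Engel, J. Phys. A **29**, L323 (1996); cond-mat/9604070.

[4] D. Malzahn and A. Engel, *Correlations between hidden units in multilayer neural networks and replica symmetry breaking*, cond-mat/9906201 (1999).

[5] S. Franz, S. Hwang and P. Urbani, Phys. Rev. Lett. **123**, 160602 (2019).

[6] B. L. Annesi, E. M. Malatesta and F. Zamponi, SciPost Phys. **18**, 118 (2025).

[7] OpenAI, *The free energy of the spherical random perceptron*, preprint, github.com/openai/math (2026).

[8] E. Gardner, J. Phys. A **21**, 257 (1988).

[9] G. J. Mitchison and R. M. Durbin, Biol. Cybern. **60**, 345 (1989).

[10] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), ch. 13.

[11] H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984).

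[12] M. Talagrand, *Mean Field Models for Spin Glasses*, vol. II (Springer, 2011), ch. 8.

[13] D. Panchenko, Ann. Probab. **43**, 3494 (2015).

[14] E. Bates and Y. Sohn, *Free energy in multi-species mixed p-spin spherical models*, arXiv:2109.14790.

[15] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013).

[16] M. Bouten, J. Phys. A **27**, 6021 (1994).
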